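\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\High}{\mathrm{HIG}^{\mathrm{gr}\,\frac12}_{\lambda}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Abelian schemes of $\GL_2$-type via two residues]{Constructing abelian schemes of $\GL_2$-type over the four-punctured line via two residues}
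\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zuo proved that a graded Higgs bundle of type-$(1/2)_\infty$ on the four-punctured projective line comes from a family of abelian varieties of $\GL_2$-type whenever its Higgs field vanishes at the image of a torsion point of the associated elliptic curve. Lam and Litt gave a second proof, by middle convolution and non-abelian Hodge theory. We give a proof by classical function theory on curves. Two residues yield the Picard--Fuchs equation of one explicit differential, and the Higgs bundle is read off from that equation. The construction varies algebraically with the punctures, so it also leads to the isomonodromy theorem of Yang and Zuo.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

Let $U$ be a smooth complex variety and let $K$ be a number field. A polarized abelian scheme $f\colon A\to U$ is \emph{of $\GL_2(K)$-type} if its relative dimension is $[K:\bQ]$ and $\mO_K$ acts on it compatibly with the polarization. In the families constructed below, $K$ is totally real and acts by self-adjoint endomorphisms. The action splits $R^1f_*\bC$ into complex variations of Hodge structure of rank $2$, the \emph{eigen sheaves} of $f$.

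Now take $\lambda\in\bC\setminus\{0,1\}$, $D=\{0,1,\lambda,\infty\}$ and $U=\bP^1\setminus D$. An eigen sheaf has a Deligne extension $(V,\nabla)$, the logarithmic connection on $\bP^1$ whose residues have their eigenvalues in $[0,1)$ \cite{Del70}. Let $E^{1,0}\subset V$ be the subbundle extending the Hodge bundle, and put $E^{0,1}=V/E^{1,0}$. The connection induces the Kodaira--Spencer map
\[\theta\colon E^{1,0}\to E^{0,1}\otimes\Omega^1_{\bP^1}(\log D).\]
The pair $(E^{1,0}\oplus E^{0,1},\theta)$, with the eigenvalues of the residues as parabolic weights, is an \emph{eigen Higgs bundle} of $f$. It does not depend on how $f$ is compactified, so we specify a family of abelian varieties over $\bP^1$ by its restriction to $U$.

Write $\High$ for the set of isomorphism classes of semistable graded parabolic Higgs bundles of rank $2$ and parabolic degree $0$ that are \emph{of type-$(1/2)_\infty$}: both weights are $0$ at $0,1,\lambda$, and both are $1/2$ at $\infty$. Each member has the form
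\begin{equation}\label{eq_form}
E=\mO\oplus\mO(-1),\qquad 0\neq\theta\colon\mO\to\mO(-1)\otimes\Omega^1_{\bP^1}(\log D)\cong\mO(1),
\end{equation}
and is determined by the zero $(\theta)_0\in\bP^1$ (Lemma~\ref{lem_classify}). Let $C$ be the elliptic curve
\[y^2=F(x),\qquad F(x)=x(x-1)(x-\lambda),\]
with origin $O$ above $\infty$. Sun, Yang and Zuo \cite{SYZ22} conjectured that a member of $\High$ is motivic exactly when its zero is the $x$-coordinate of a torsion point of $C$. Lin, Sheng and Wang \cite{LSW22} proved that this condition is necessary. Its sufficiency is the main theorem of \cite{YZ23}.

\begin{theorem}[Yang--Zuo {\cite[Theorems 1.6 and 7.1]{YZ23}}]\label{thm_YZ}
Let $(E,\theta)\in\High$, and suppose that $(\theta)_0=x(P)$ for a torsion point $P\in C$. Then $(E,\theta)$ is an eigen Higgs bundle of an abelian scheme of $\GL_2$-type over $U$.
\end{theorem}

The original proof passes through Higgs--de Rham flows, companions, a count of $\ell$-adic local systems, Drinfeld's theorem and a lifting to characteristic zero. It ends with Simpson's criterion \cite{Sim92} for $\GL_2$-type. Lam and Litt \cite{LaLi23} found a much shorter proof. They obtain the local systems by middle convolution from torsion local systems of rank one on $C$, and they exhibit curves in whose cohomology these occur. To identify the Higgs bundle they rely on three general theories \cite[\S\S3--4]{LaLi23}. Katz's theory \cite{Kat96} gives irreducibility and the local monodromies. A theorem of Landesman and Litt on period maps of unitary local systems locates a zero of $\theta$. Simpson's correspondence on noncompact curves \cite{Sim90} gives $\theta\ne0$ and the degrees in \eqref{eq_form}.

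We prove the following explicit form of Theorem~\ref{thm_YZ} with none of these tools. Apart from standard facts on curves and their Jacobians, the inputs are Riemann's bilinear relation and Frobenius' method for a second order differential equation.

\begin{theorem}\label{thm_main}
Let $P\in C$ have exact order $m\geq1$. Put $\zeta=e^{2\pi i/m}$ and $K=\bQ(\zeta+\zeta^{-1})$. Let $g$ be a function on $C$ with divisor $m(P)-m(O)$. The relative Jacobian of the curves
\begin{equation}\label{eq_curves}
X_t\colon\qquad y^2=F(x),\qquad u^m=g(x,y),\qquad w^2=x-t\qquad\quad(t\in U)
\end{equation}
contains an abelian scheme $A_P\to U$ of $\GL_2(K)$-type. Its eigen Higgs bundles are the members of $\High$ with zeros $x(kP)$, for $k\in(\bZ/m)^\times/\pm1$.
\end{theorem}

\begin{remark}
The curves are not new. They are quotients of those in \cite[\S1.1]{LaLi23}, where the trace field $K$ is also determined. They are double covers of Mestre's hyperelliptic curves \cite{Mes91}, and the way a dihedral group produces real multiplication on them is known; see \cite[\S2]{DiSc05}. Integrals of the same kind as our periods were found by Takemura \cite{Tak07}, by middle convolution, as solutions of the linear equation behind Picard's solutions of Painlev\'e VI. Our first residue is an instance of Rauch's variational formula \cite{Rau59}. The contribution of this note is the direct computation of the whole parabolic Higgs bundle in Sections~\ref{sec_PF} and~\ref{sec_Higgs}. It also covers $m\le2$, when the zero lies at a puncture.
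\end{remark}

Next let $\lambda$ vary in $M_{0,4}=\bP^1\setminus\{0,1,\infty\}$. For a finite \'etale cover $M\to M_{0,4}$, let $U_M\subset M\times\bP^1$ be the complement of the four sections $0,1,\lambda,\infty$.

\begin{theorem}[cf.\ {\cite[Theorem 1.8]{YZ23}}]\label{thm_mainII}
Fix $\lambda$, and let $B\to U$ be an abelian scheme of $\GL_2$-type having an eigen Higgs bundle in $\High$ whose zero is the image of a torsion point. Then $B$ is the restriction to a fiber of $U_M\to M$ of an abelian scheme of $\GL_2$-type over $U_M$, for some finite \'etale cover $M\to M_{0,4}$. Its local monodromies are unipotent around $0,1,\lambda$ and have only the eigenvalue $-1$ around $\infty$.
\end{theorem}

By the theorem of Lin--Sheng--Wang, which we do not reprove, the torsion hypothesis holds automatically. So Theorem~\ref{thm_mainII} applies in particular to the families that are lifted from supersingular places in \cite{YZ23}. A local system on $U_M$ is an isomonodromy deformation with finitely many branches over $M_{0,4}$, so we also recover the following.

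\begin{corollary}[cf.\ {\cite[Corollary 1.9]{YZ23}}]
The eigen sheaves of the extended family are algebraic solutions of the Painlev\'e VI equation of type-$(1/2)_\infty$.
\end{corollary}

\section*{\bf Structure of the paper}

\subsection*{The idea}
Suppose $P\ne O$. The Hodge bundle of one eigen sheaf is spanned by
\[\omega=\frac{u\,dx}{y\sqrt{x-t}}.\]
The elliptic involution turns $u$ into a function $v$ with $uv=x-x(P)$. The Kodaira--Spencer map is the cup product of $\partial\omega/\partial t$ with the transform of $\omega$ under this involution. That product is a sum of residues at $x=t$, so up to a constant it equals
\[\frac{uv}{y^2}\bigg|_{x=t}=\frac{t-x(P)}{t(t-1)(t-\lambda)}.\]
This is the required Higgs field. A second residue controls what happens at the punctures.

\subsection*{Technical steps}
Section~\ref{sec_family} constructs $A_P$. Section~\ref{sec_PF} computes the two residues, the Picard--Fuchs equation and its exponents. Section~\ref{sec_Higgs} reads off the Higgs bundle, which completes the proof of Theorems~\ref{thm_YZ} and~\ref{thm_main}. Section~\ref{sec_iso} proves Theorem~\ref{thm_mainII}.

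\section*{\bf Conventions, Notation, and Terminology}
\begin{itemize}
\item Everything is over $\bC$. A curve given by equations means its smooth projective model.
\item $P$, $m$, $\zeta$, $K$ and $g$ are as in Theorem~\ref{thm_main}, and $a=x(P)\in\bP^1$.
\item We put $n(x)=x-a$ if $P\neq O$, and $n(x)=1$ if $P=O$. In both cases $\dv n=(P)+(-P)-2(O)$ on $C$.
\item We scale $g$ so that $g(x,y)\,g(x,-y)=n(x)^m$, and we take $g=n$ if $m\leq2$.
\item For $c\in\{0,1,\lambda\}$ we put $\tau=t-c$ and $\delta=0$. For $c=\infty$ we put $\tau=1/t$ and $\delta=1/2$.
\end{itemize}

\section{\bf Constructing the abelian scheme from a dihedral cover}\label{sec_family}

The aim of this section is to construct $A_P$ and to find a generator of the Hodge bundle of one of its eigen sheaves.

\subsection{The curves}
Let $C'\to C$ be the cover $u^m=g$. It is \'etale because $m$ divides $\dv g$, and connected because $P$ has exact order $m$. Put $v=n/u$. Then $v^m=g(x,-y)$, and $v=u$ if $m\le2$. For $t\in U$, the function $x-t$ on $C'$ has $2m$ simple zeros, and its poles are double. So the curves \eqref{eq_curves} form a smooth projective family $\pi\colon X\to U$ of connected double covers of $C'$. The ramification divisor $R$ of $X_t\to C'$ consists of the $2m$ points where $w=0$.

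The family has the following automorphisms, all of which fix $x$:
\[\sigma(y,u,w)=(y,\zeta u,w),\qquad \varepsilon(y,u,w)=(y,u,-w),\qquad \iota(y,u,w)=(-y,v,-w).\]
Here $\varepsilon$ is central, $\iota^2=1$ and $\iota\sigma\iota=\sigma^{-1}$. The projection $\rho\colon X_t\to C$ is Galois with group $\langle\sigma,\varepsilon\rangle$, and $x\colon C'\to\bP^1$ is Galois with group $\langle\sigma,\iota\rangle$.

For $k\in(\bZ/m)^\times$, let $\bV_k\subset R^1\pi_*\bC$ be the summand on which $\sigma^*=\zeta^k$ and $\varepsilon^*=-1$. Both $\iota^*$ and complex conjugation exchange $\bV_k$ and $\bV_{-k}$.

\begin{lemma}\label{lem_rank}
The variation $\bV_1$ has rank $2$, and its Hodge bundle is generated on $U$ by
\[\omega=\frac{u\,dx}{y\,w}.\]
\end{lemma}

\begin{proof}
On $X_t$ we have
\[\dv(dx/y)=R,\qquad \dv w=R-\rho^*(O),\qquad \dv u=\rho^*(P)-\rho^*(O).\]
Hence $\dv\omega=\rho^*(P)$, and $\omega$ is a holomorphic form in $\bV_1$. Any other such form is $h\omega$, where $h$ is a function on $C$ with at most one simple pole. As $C$ has genus one, $h$ is constant. So the $(1,0)$-part of $\bV_1$ is spanned by $\omega$. That of $\bV_{-1}$ is then spanned by $\iota^*\omega$, and the $(0,1)$-part of $\bV_1$ by $\overline{\iota^*\omega}$.
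\end{proof}

\subsection{Real multiplication}
Let $e_m$ be the idempotent of the group algebra $\bQ[\sigma]$ that cuts out the factor $\bQ(\zeta)$. It commutes with $\iota$ and $\varepsilon$, so
\[e=\tfrac14\,e_m(1-\varepsilon)(1+\iota)\]
is an idempotent. Define $A_P$ as the image of the endomorphism $4me$ of the relative Jacobian of $\pi$. It is an abelian subscheme, and we give it the induced polarization.

\begin{proposition}\label{prop_GL2}
The abelian scheme $A_P$ is of $\GL_2(K)$-type. Its eigen sheaves are the variations $\bV_k$, for $k\in(\bZ/m)^\times/\pm1$.
\end{proposition}

\begin{proof}
The first cohomology of $A_P$ is the $\iota$-invariant part of $\bigoplus_k\bV_k$. The element $\sigma+\sigma^{-1}$ commutes with $e$, so it acts on $A_P$, where it satisfies the minimal polynomial of $\zeta+\zeta^{-1}$. This gives an action of $\bZ[\zeta+\zeta^{-1}]=\mO_K$. The action is self-adjoint because the Rosati involution of the Jacobian sends $\sigma$ to $\sigma^{-1}$.

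If $m\geq3$, the eigen sheaf for $\zeta^k+\zeta^{-k}$ is $(\bV_k\oplus\bV_{-k})^{\iota}\cong\bV_k$. If $m\leq2$, then $\iota^*$ fixes $\omega$ and $\overline\omega$, so the only eigen sheaf is $\bV_1$. The eigen sheaves are Galois conjugate, so by Lemma~\ref{lem_rank} they all have rank $2$. Thus $A_P$ has relative dimension $[K:\bQ]$.
\end{proof}

\section{\bf Computing the Picard--Fuchs equation by two residues}\label{sec_PF}

The aim of this section is to find the differential equation of $\omega$ and its exponents along $D$. On $C'$ put $\varphi=u/y$ and $\psi=v/y$, and let a prime denote $d/dx$. Define
\[W=\varphi\psi=\frac{n}{F},\qquad S=\varphi'\psi'.\]
The automorphism $\sigma$ sends $(\varphi,\psi)$ to $(\zeta\varphi,\zeta^{-1}\psi)$, and $\iota$ sends it to $(-\psi,-\varphi)$. Hence $S$, like $W$, is a rational function of $x$. We regard both as functions on $U$ by setting $x=t$.

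\subsection{The pairing}
Let $\alpha,\beta$ be meromorphic differentials without residues on a compact Riemann surface. Let $A_j,B_j$ denote periods along a symplectic homology basis. Riemann's bilinear relation, obtained by integrating around the fundamental polygon, says that
\[\sum_p\Res_p\Big(\beta\int\alpha\Big)=\frac1{2\pi i}\sum_j\big(A_j(\alpha)B_j(\beta)-B_j(\alpha)A_j(\beta)\big),\]
where $\int\alpha$ is any local primitive. Therefore
\[Q(\alpha,\beta)=\frac1{4m}\sum_{p\in X_t}\Res_p\Big(\iota^*\beta\int\alpha\Big)\]
is a constant multiple of the cup product of $\alpha$ and $\iota^*\beta$. It defines a flat bilinear form on $\bV_1$. The form is alternating because $\iota$ is a holomorphic involution.

\subsection{The two residues}
Let $\omega_j=\partial^j\omega/\partial t^j$, the point of $C'$ being kept fixed. Differentiation under the integral sign, along cycles that avoid $R$, shows that $\omega_j$ represents $\nabla_{\partial/\partial t}^j\,\omega$.

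\begin{proposition}\label{prop_PF}
We have
\[Q(\omega,\omega_1)=W,\qquad Q(\omega_1,\omega_2)=S-\tfrac18W''.\]
The coordinates of $\omega$ in a flat basis of $\bV_1$ form a basis of solutions of
\begin{equation}\label{eq_PF}
W\,I''-W'\,I'+\big(S-\tfrac18W''\big)\,I=0.
\end{equation}
\end{proposition}

\begin{proof}
Since $\omega=\varphi\,(x-t)^{-1/2}dx$ and $dx=2w\,dw$ on $X_t$, we have
\[\omega=2\varphi\,dw,\qquad \omega_1=\varphi\,\frac{dw}{w^2},\qquad \omega_2=\frac32\,\varphi\,\frac{dw}{w^4}.\]
Applying $\iota^*$ replaces $\varphi$ by $\psi$ in these formulas. As $\omega_j$ is a constant multiple of $\omega/(x-t)^j$, its poles lie on $R$. At $p\in R$ the function $w$ is a local coordinate and $x=t+w^2$. Thus
\[\varphi=\varphi_0+\varphi_1w^2+\tfrac12\varphi_2w^4+\cdots,\qquad \psi=\psi_0+\psi_1w^2+\tfrac12\psi_2w^4+\cdots,\]
where $\varphi_j,\psi_j$ are the values at $p$ of the $j$-th derivatives in $x$. Only even powers occur, so the $\omega_j$ have no residues. We compute
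\begin{align*}
\Res_p\Big(\iota^*\omega_1\int\omega\Big)
&=\Res\Big(\frac{\psi_0}{w^2}+\cdots\Big)\big(2\varphi_0w+\cdots\big)\,dw=2\varphi_0\psi_0,\\
\Res_p\Big(\iota^*\omega_2\int\omega_1\Big)
&=\frac32\Res\Big(\frac{\psi_0}{w^4}+\frac{\psi_1}{w^2}+\frac{\psi_2}2+\cdots\Big)\Big(-\frac{\varphi_0}w+\varphi_1w+\frac{\varphi_2}6w^3+\cdots\Big)\,dw\\
&=\tfrac14\varphi_2\psi_0+\tfrac32\varphi_1\psi_1-\tfrac34\varphi_0\psi_2.
\end{align*}
At each of the $2m$ points of $R$ we have
\[\varphi_0\psi_0=W,\qquad \varphi_1\psi_1=S,\qquad \varphi_2\psi_0+\varphi_0\psi_2=W''-2S.\]
The involution $\iota$ permutes these points and exchanges $\varphi_2\psi_0$ with $\varphi_0\psi_2$. So each of these two terms sums over $R$ to $m(W''-2S)$. The two sums of residues are therefore $4mW$ and
\[3mS-\tfrac12m(W''-2S)=4m\big(S-\tfrac18W''\big).\]
This proves the two formulas.

Differentiating the first formula gives $Q(\omega,\omega_2)=W'$. An alternating form in rank $2$ satisfies
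\[Q(\omega,\omega_1)\,\omega_2-Q(\omega,\omega_2)\,\omega_1+Q(\omega_1,\omega_2)\,\omega=0,\]
so the two coordinates of $\omega$ solve \eqref{eq_PF}. They are linearly independent, since $W\neq0$ is a constant multiple of their Wronskian.
\end{proof}

\begin{remark}
For $P=(\lambda,0)$ we get $\varphi=\psi=(x(x-1))^{-1/2}$. Then \eqref{eq_PF} is Legendre's equation $t(t-1)I''+(2t-1)I'+\frac14I=0$, as it should be.
\end{remark}

\subsection{The exponents}

\begin{lemma}\label{lem_exponents}
Near $c\in D$, every solution of \eqref{eq_PF} has the form $\tau^{\delta}\big(h_1(\tau)+h_2(\tau)\log\tau\big)$ with $h_1,h_2$ holomorphic at $\tau=0$.
\end{lemma}

\begin{proof}
Put $s=t-c$ if $c$ is finite, and $s=t$ if $c=\infty$. The divisor of $\varphi/\psi=u/v$ is the pullback of $(P)-(-P)$, whose support contains no point of $C[2]$. So $\varphi$ and $\psi$ have the same order at each point of $C'$ above $c$. Their Puiseux expansions at $c$ thus begin with the same power $s^r$, and that of $W$ begins with $s^{2r}$. As $t\to c$, it follows that
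\[\frac{sW'}{W}\to2r,\qquad \frac{s^2\big(S-\frac18W''\big)}{W}\to r^2-\frac{2r(2r-1)}8=\frac{r(2r+1)}4.\]
Hence $c$ is at worst a regular singular point, and the indicial equation for $s^\nu$ is
\[\nu^2-(2r+1)\nu+\tfrac14r(2r+1)=0.\]
Reading $r$ from $W=n/F$, we find:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & c\ne\infty,\ c\neq a & c\ne\infty,\ c=a & c=\infty\neq a & c=\infty=a\\ \hline
r & -\frac12 & 0 & -1 & -\frac32\\
\nu & 0,\ 0 & 0,\ 1 & -\frac12,\ -\frac12 & -\frac12,\ -\frac32
\end{array}\]
In the parameter $\tau$, the exponents are always $(\delta,\delta)$ or $(\delta,\delta+1)$. For such exponents, Frobenius' method \cite[Chapter XVI]{Inc26} gives a basis of solutions of the stated form.
\end{proof}

\section{\bf Identifying the parabolic Higgs bundle}\label{sec_Higgs}

In this section we finish the proof of the main theorem. We first check the description of $\High$ used in the introduction.

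\begin{lemma}\label{lem_classify}
The members of $\High$ are the bundles \eqref{eq_form}. Each is determined by $(\theta)_0$.
\end{lemma}

\begin{proof}
The underlying bundle of a member has degree $-1$, and a line subbundle of degree $d$ has parabolic degree $d+\frac12$. If $\theta=0$, the larger summand in a splitting of $E$ would destabilize it. So the grading is $\mO(d)\oplus\mO(-1-d)$, and $\theta\colon\mO(d)\to\mO(1-d)$ is nonzero, which gives $d\leq0$. The second summand is $\theta$-invariant, so semistability gives $d\geq0$. Conversely, \eqref{eq_form} is stable, since its only invariant line subbundle is $\mO(-1)$. The zero determines $\theta$ up to a scalar, which is absorbed by rescaling one summand.
\end{proof}

\begin{proposition}\label{prop_Higgs}
The parabolic Higgs bundle of $\bV_1$ is the member of $\High$ with zero $a=x(P)$.
\end{proposition}

\begin{proof}
\emph{Step 1). The weights.} Choose a multivalued flat basis $b_1,b_2$ with $Q(b_1,b_2)=1$, and write $\omega=I_1b_1+I_2b_2$. As $\omega$ is single-valued, the monodromy of $(b_1,b_2)$ is dual to that of $(I_1,I_2)$. By Proposition~\ref{prop_PF} and Lemma~\ref{lem_exponents}, the monodromy of $\bV_1$ around $c\in D$ is therefore $(-1)^{2\delta}\exp(2\pi iN)$ with $N$ nilpotent. So near $c$ the Deligne extension $V$ has the frame
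\[\xi_j=\tau^{\delta}\exp(-N\log\tau)\,b_j\qquad(j=1,2),\]
with residue $\delta-N$. The weights are thus of type-$(1/2)_\infty$. Since $Q(\xi_1,\xi_2)=\tau^{2\delta}$, the form $Q$ identifies $\det V$ with $\mO(-\infty)$.

\emph{Step 2). The Hodge bundle.} The coordinates of $\omega$ in the frame $\xi_1,\xi_2$ are single-valued, and they are $O(|\log\tau|^2)$ by Lemma~\ref{lem_exponents}. Hence they are holomorphic at $c$, and $\omega$ is a global section of $V$. By Proposition~\ref{prop_PF},
\begin{equation}\label{eq_KS}
Q(\omega,\nabla\omega)=\frac{n(t)\,dt}{t(t-1)(t-\lambda)}\ \in\ H^0\big(\bP^1,\ \mO(-\infty)\otimes\Omega^1_{\bP^1}(\log D)\big).
\end{equation}
This line bundle has degree $1$, and the section has a single simple zero, at $t=a$. If $\omega$ vanished at some point, we could write $\omega=z\eta$ there, with $z$ a local parameter and $\eta$ a local section of $V$. Then \eqref{eq_KS} would equal $z^2Q(\eta,\nabla\eta)$ and have a multiple zero. So $\omega$ vanishes nowhere, and $E^{1,0}=\mO\,\omega\cong\mO$.

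\emph{Step 3). The Higgs field.} The map $Q(\omega,\cdot)$ identifies $E^{0,1}=V/\mO\omega$ with $\mO(-\infty)\cong\mO(-1)$. It carries $\theta(\omega)$ to \eqref{eq_KS}. So the Higgs bundle has the form \eqref{eq_form}, with $(\theta)_0=a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_YZ} and~\ref{thm_main}]
By Propositions~\ref{prop_GL2} and~\ref{prop_Higgs}, the abelian scheme $A_P$ is of $\GL_2(K)$-type and has an eigen Higgs bundle in $\High$ with zero $x(P)$. With Lemma~\ref{lem_classify}, this proves Theorem~\ref{thm_YZ}.

It remains to treat $\bV_k$ for $k$ prime to $m$. Choose a function $h$ on $C$ with divisor $k(P)-(kP)-(k-1)(O)$, and put $u_k=u^k/h$. Then $u_k$ generates the same cover $C'\to C$. Moreover $u_k^m$ has divisor $m(kP)-m(O)$ on $C$, and $\sigma^*u_k=\zeta^ku_k$. So $\bV_k$ is the variation $\bV_1$ attached to the point $kP$, and Proposition~\ref{prop_Higgs} applies to it.
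\end{proof}

\section{\bf Isomonodromy deformations of the eigen sheaves}\label{sec_iso}

The aim of this section is to prove Theorem~\ref{thm_mainII}. For $B=A_P$ it suffices to let $\lambda$ vary in \eqref{eq_curves}. A general $B$ is then compared with a power of $A_P$.

\subsection*{Step 1). Extending $A_P$}
The points of exact order $m$ on the Legendre family form a finite \'etale cover of $M_{0,4}$. Let $M_m$ be its connected component through $(\lambda,P)$. For $m\le2$, the function $g=n$ is defined over $M_m$. For $m\geq3$, the function $g$ on each fiber is determined by its leading coefficient at $O$ in the parameter $x/y$. Our normalization says that the square of this coefficient is $(-1)^m$, so we may keep the coefficient constant. By cohomology and base change for $\mO(m(O)-m(P))$, the resulting $g$ varies algebraically over $M_m$.

Now \eqref{eq_curves} defines a smooth projective family of curves over $U_{M_m}$, on which $\sigma$, $\varepsilon$ and $\iota$ act. The image $\widetilde A$ of $4me$ on its Jacobian is an abelian scheme of $\GL_2(K)$-type that extends $A_P$. Its local monodromies are as required, by Theorem~\ref{thm_main} applied to each fiber.

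\begin{remark}
For $m\geq3$, the only singularity of \eqref{eq_PF} outside $D$ is the apparent one at $t=x(P)$. As a function of $\lambda$, this is one of Picard's algebraic solutions of Painlev\'e VI; see \cite{Maz01,Tak07}.
\end{remark}

\subsection*{Step 2). Extending an arbitrary $B$}
Since $B$ is known to us only through its Higgs bundle, we need uniqueness theorems. The following results are used in this step only.
\begin{enumerate}
\item[(a)] Two polarizable complex variations on $U$ with quasi-unipotent local monodromies have isomorphic local systems if and only if their parabolic Higgs bundles are isomorphic \cite{Sim90}.
\item[(b)] An irreducible local system on $U$ underlies at most one polarizable complex variation, up to a shift of the Hodge degrees \cite[Proposition 1.13]{Del87}.
\item[(c)] Over a smooth complex variety, polarized abelian schemes are equivalent to polarized $\bZ$-variations of Hodge structure of type $\{(1,0),(0,1)\}$ \cite[4.4.3]{Del71}.
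\end{enumerate}

Let the given eigen Higgs bundle of $B$ have zero $x(P)$, with $P$ torsion. Write $\bH_A$ and $\bH_B$ for the rational first cohomology of $A_P$ and of $B$. Each $\bV_k$ is irreducible, because a subsystem of rank one would have local monodromies $1,1,1,-1$, whose product is not $1$. By (a) and Theorem~\ref{thm_main}, the $\bV_k$ with $k\in(\bZ/m)^\times/\pm1$ are pairwise non-isomorphic. They are also Galois conjugate. Hence the $\bQ$-local system $\bH_A$ is irreducible, and $\End(\bH_A)=K$.

By (a), one eigen sheaf of $B$ is isomorphic to $\bV_1$ as a local system. By conjugation, each of them is isomorphic to some $\bV_k$. Therefore $\bH_B\cong\bH_A^{\oplus d}$ for some $d$. Both Hodge types occur in $\bV_k$, so no shift is possible in (b). Thus every map from an eigen sheaf of $B$ to some $\bV_k$ respects the Hodge structures, and so does the isomorphism $\bH_B\cong\bH_A^{\oplus d}$. The rational first cohomology $\widetilde\bH$ of $\widetilde A^{\,d}$ is then a variation on $U_{M_m}$ that extends $\bH_B$.

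The endomorphisms of the local system $\bH_B$ are the $d\times d$ matrices over $K$, and all of these extend to the variation $\widetilde\bH$. So the $\GL_2$-structure of $B$ extends rationally. The polarization of $B$ differs from that of $A_P^{\,d}$ by such an endomorphism, so it extends too. It remains positive because $U_{M_m}$ is connected.

Finally, the lattice of $B$ lies between $q\Lambda$ and $q^{-1}\Lambda$ for some integer $q\geq1$, where $\Lambda$ is the lattice of $\widetilde A^{\,d}$. Its stabilizer in $\pi_1(U_{M_m})$ therefore has finite index, and it contains the image of $\pi_1(U)$. The sequence
\[\pi_1(U)\to\pi_1(U_{M_m})\to\pi_1(M_m)\to1\]
is exact, so this stabilizer is $\pi_1(U_M)$ for a finite \'etale cover $M\to M_m$. The lattice then extends over $U_M$, and (c) gives an abelian scheme of $\GL_2$-type over $U_M$ that extends $B$. Its rational local monodromies are those of $\widetilde A^{\,d}$. This proves Theorem~\ref{thm_mainII}. \qed

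\end{document}
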